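\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\rmq}{\medskip\noindent\textbf{Remark:} }
\newcommand{\rmqs}{\medskip\noindent\textbf{Remarks:} }
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\Aab}{\mathcal{A}^{ab}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
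\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}

\begin{document}
\title[Transversality for the Hitchin--Frenkel--Ng\^o fibration]
{A short proof of transversality for the Hitchin--Frenkel--Ng\^o fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{center}\textbf{Abstract:}\end{center}
We give a short proof of Bouthier's theorem that the intersection complex of the Hecke stack restricts to the intersection complex of the Hitchin--Frenkel--Ng\^o space over a large open set. The argument consists of a first-order computation in the loop group, Serre duality and Cramer's rule. It does not use the Vinberg monoid, and it holds in every characteristic and for every Dynkin type.

\medskip
\begin{center}\textbf{R\'esum\'e:}\end{center}
Nous donnons une preuve courte du th\'eor\`eme de transversalit\'e de Bouthier. Elle repose sur un calcul au premier ordre dans le groupe de lacets, la dualit\'e de Serre et la r\`egle de Cramer. Elle se passe du semi-groupe de Vinberg et vaut en toute caract\'eristique et en tout type.

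\section*{Introduction}

The Hitchin--Frenkel--Ng\^o fibration is to spherical Hecke functions what the Hitchin fibration is to the unit function in Ng\^o's proof of the fundamental lemma \cite{N}. Its total space is singular, so one has to know its intersection complex. Frenkel and Ng\^o \cite[\S4]{FN} predicted that this complex comes from the Hecke stack, and Bouthier \cite{Bo} proved it over an explicit open set. Our purpose is to prove his theorem by elementary means.

\medskip
Let $X$ be a connected smooth projective curve of genus $g$ over an algebraically closed field $k$. Let $G$ be a quasi-split reductive group scheme over $X$ with simply connected derived group, and put $G^{ab}=G/G_{der}$. A divisor $\la$ with coefficients in the dominant coweights determines a Hecke stack $\cH$, and we set
\[
\cM=\cH\times_{\Bun_G\times\Bun_G}\Bun_G,\qquad \Delta:\cM\to\cH .
\]
A point of $\cM$ is a $G$-torsor $E$ with a rational automorphism $\phi$ whose poles are bounded by $\la$. Bouthier's open substack $\cM^\flat$ is defined by asking that the multiple part of the discriminant of $\phi$ be small compared with $\la$. We recall it in \S\ref{s:open}, and we define in \S\ref{s:group} the degrees $n_1,\dots,n_r$ of $\la$ along the fundamental weights.

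\begin{thm}\label{main}
The codimension $m=\dim\cH-\dim\cM^\flat$ is locally constant on $\cM^\flat$, and
\[
\Delta^*IC_{\cH}[-m]\simeq IC_{\cM^\flat}.
\]
The stack $\cM^\flat$ is equidimensional, except possibly when the following three conditions hold together: $\la$ is supported at one point of $X$, some $n_i$ equals $2g-2$, and $H^0(X,G^{ab})$ is disconnected.
\end{thm}

This is \cite[Th\'eor\`eme 1]{Bo}, without the hypotheses made there on the characteristic and on factors of type $A_{2r}$. The exceptional case never occurs if $G$ is split or semisimple. It is not excluded in \cite{Bo}, but equidimensionality can really fail there, as the appendix shows. Theorem \ref{sharp} gives the dimension of each component in all cases, on an open substack containing $\cM^\flat$.

\medskip
As in \cite{Bo}, the point is to show that $\cM$ is smooth over a local model built from affine Schubert varieties. Bouthier does this with the Vinberg monoid, regular centralizers, the approximation theorems of Elkik and Gabber--Ramero, a lifting lemma of Denef--Loeser and Sebag, and a theorem of Gabber on conductors. A variant appears in Chi \cite[\S4.4]{Ch}.

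The closest work to ours is that of Wang \cite[Chapter 7]{W}, adapted to the parabolic case by Ong \cite{O}. Wang builds a tangent-obstruction theory from cotangent complexes of reductive monoids. He dualizes the obstruction space and bounds it through the N\'eron model of the regular centralizer and the $\delta$-invariant. The strategy of dualizing the obstruction and killing it for degree reasons is therefore not ours. For Lie algebras it goes back to Biswas--Ramanan \cite{BR} and Ng\^o \cite[\S4.14]{N}. Wang's results also allow $\la$ to move and are suited to endoscopy, and we do not claim to recover them.

We carry out this strategy without monoids, cotangent complexes, regular centralizers, cameral curves or N\'eron models. For $G$ split and semisimple the argument runs as follows.
\begin{itemize}
\item We prescribe the local deformation as an element of the loop group, so the singularities of the Schubert variety never enter. One line of computation shows that the obstructions are dual to the $\phi$-invariant sections $s$ of $\mathrm{ad}(E)^*\otimes\Omega_X$.
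\item We write $s=\sum u_i\,d\chi_i$, where the $\chi_i$ are the fundamental characters. Their Jacobian is the square root of the discriminant, so Cramer's rule bounds the poles of the $u_i$. Each $u_i$ is then a section of a line bundle of negative degree.
\end{itemize}
When the discriminant has only simple zeros, the residue theorem removes the need for any inequality. The Jacobian formula is Steinberg's \cite[Lemma 8.2]{S}. Its valuation is also computed in \cite[\S6.2]{Bo}, for another purpose.

\medskip
Section 1 fixes the notation. Section 2 reduces the theorem to a smoothness statement. Section 3 contains the estimate given by Cramer's rule, and Section 4 proves smoothness. The appendix treats the exceptional case. No result of \cite{Bo} or \cite{W} is used.

\section{Reminders on the Hecke stack and the Hitchin space}

\subsection{The group}\label{s:group}
Let $F$ be the function field of $X$ and $\Omega$ its canonical bundle. Let $\bG$ be a pinned connected reductive group over $k$ with simply connected derived group. We write $(\bB,\bT)$ for its Borel pair, $\alpha_1,\dots,\alpha_r$ for the simple roots, $2\rho$ for the sum of the positive roots and $w_0$ for the longest element of the Weyl group. Choose characters $\omega_i$ of $\bT$ with $\langle\omega_i,\check\alpha_j\rangle=\delta_{ij}$. Let $\rho_i$ be the irreducible representation of highest weight $\omega_i$, and $\chi_i$ its trace.

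The group $G$ is the twist of $\bG$ by a connected finite \'etale Galois cover $X'\to X$, whose group $\Gamma$ acts on $\bG$ by pinned automorphisms. Let $F'$ be the function field of $X'$. We denote by $\det:G\to G^{ab}$ the quotient map, which is smooth, and by $l$ the rank of $G^{ab}$.

We regard $\la$ as a non-zero $\Gamma$-equivariant divisor $\sum\la_{x'}[x']$ on $X'$ whose coefficients are dominant coweights of $\bT$. Put
\[
D_i=\sum_{x'\in X'}\langle\omega_i,-w_0\la_{x'}\rangle[x'],\qquad n_i=\deg(D_i)/|\Gamma| .
\]
Let $S\subset X$ be the image of the support of $\la$. We write
\[
U=X-S=\Spec A,\qquad \co=\prod_{x\in S}\co_x,\qquad L=\prod_{x\in S}F_x,
\]
where $\co_x\subset F_x$ are the completions, and $\pi\in\co$ is a tuple of uniformizers. A point $x'$ above $x$ identifies $G$ with $\bG$ over $\co_x$, and we then write $\la_x$ for $\la_{x'}$.

\subsection{The Hecke stack}
Let $K\subset LG$ be the arc group and the loop group of $G$ along $S$. Let
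\[
Y=\prod_{x\in S}\overline{\Gr}_{\la_x}\subset LG/K
\]
be the reduced closure of the $K$-orbit of $\pi^\la$, and $\tilde Y$ its preimage in $LG$. For every $k$-algebra $R$ and every $h\in\tilde Y(R)$:
\begin{enumerate}
\item[(a)] at each point $x'$ above $S$, the poles of the matrix $\rho_i(h)$ are bounded by $D_i$;
\item[(b)] $\det h\in\det(\pi^\la)\,G^{ab}(R\hat\otimes\co)$.
\end{enumerate}
Indeed, these conditions define a $K$-stable closed subfunctor of $LG/K$ containing $\pi^\la$.

The stack $\cH$ classifies two $G$-torsors $E,E'$ on $X$ with an isomorphism $E'|_U\to E|_U$ which lies in $\tilde Y$ once both torsors are trivialized over $\co$. Fix $N=n\sum_{x\in S}[x]$, let $G_N$ be the group of sections of $G$ over $N$, and let $K_N=\ker(K\to G_N)$. We take $n$ so large that $K_N$ acts trivially on $Y$.

A subscript $N$ on a stack will mean that a trivialization $\tau$ of $E|_N$ is added to the data. Gluing \cite{BL} gives $\cH_N=\Bun_{G,N}\times Y$, and $\Bun_G$ is smooth of dimension $(g-1)\dim\bG$ (see \cite{H}). So we have a smooth morphism
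\[
q:\cH\to[G_N\backslash Y],\qquad\text{and}\qquad \dim\cH=(g-1)\dim\bG+\dim Y .
\]

\subsection{The Hitchin space}\label{s:hitchin}
The stack $\cM$ classifies pairs $(E,\phi)$, where $\phi$ is an automorphism of $E|_U$ which lies in $\tilde Y$ along $S$. The composite $q\circ\Delta$ lifts to
\[
\theta:\cM_N\to Y,\qquad (E,\phi,\tau)\mapsto\phi K .
\]
If $\phi$ is generically regular semisimple, its discriminant $\disc\phi=\prod_\alpha(1-\alpha(\phi))$, with the product over all roots, lies in $F^\times$. We set
\[
d_x=\langle2\rho,\la_x\rangle+v_x(\disc\phi),\qquad B=\sum_{x\in X}\lfloor d_x/2\rfloor\,[x].
\]
The $d_x$ are the local discriminant valuations of \cite{Bo}. Lemma \ref{poles} shows that $d_x\geq0$.

The following notation is needed only to allow for a centre and for the boundary case. Let $\Aab$ be the scheme of sections of $G^{ab}$ over $U$ which lie in $\det(\pi^\la)G^{ab}(\co)$ along $S$. It is empty or a torsor under the diagonalizable group
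\[
P=H^0(X,G^{ab})=(\bG^{ab})^\Gamma .
\]
By (b) we have a morphism $\det:\cM\to\Aab$. We write $\cM^Z$ for the preimage of a closed subscheme $Z$.

For $f\in\Aab(k)$, let $G_f\subset G_F$ be the fibre of $\det$ over $f$. Let $V_f$ be the $k$-vector space of $\Omega_F$-valued functions $\Psi$ on $G_f$, defined over $F$, which over $F'$ take the form
\begin{equation}\label{psi}
\Psi=\sum_{i=1}^r u_i\chi_i,\qquad u_i\in H^0(X',\Omega_{X'}(-D_i)).
\end{equation}
Note that $V_f=0$ if $n_i>2g-2$ for all $i$.

\section{Statement of the main theorems}

\subsection{The open substacks}\label{s:open}
Fix $t\in S$ and put $S_0=S-\{t\}$ and $d_{sing}=\sum_{d_x\geq2}d_x$. In \cite[\S4.1]{Bo}, the open substack $\cM^\flat$ consists of the generically regular semisimple pairs such that $d_t=0$ and, for some $d\geq\max_x d_x$,
\[
\deg\langle\omega,-w_0\la\rangle\ \geq\ 2g-2+3d_{sing}+(e+2d+1)|S_0|
\]
for all non-zero dominant weights $\omega$. Degrees are counted on $X$, and $e\geq0$ is a constant attached to the singularities of the Vinberg monoid. We use only the consequence
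\begin{equation}\label{flat}
n_i\geq2g-2+3d_{sing}+|S_0|\qquad(1\leq i\leq r).
\end{equation}

\begin{defi}
Let $\cM^\sharp\subset\cM$ be the locus of generically regular semisimple pairs such that either $B=0$, or $n_i>2g-2+\deg B$ for all $i$.
\end{defi}

This locus is open. Indeed, $\disc\phi$ is a section of $\co_X(\sum\langle2\rho,\la_x\rangle[x])$. On the open part of $\cM_{red}$ where it is not identically zero, its divisor $\sum d_x[x]$ defines a morphism to a symmetric power of $X$. The condition $\deg B\geq j$ says that this divisor is in the image of the proper map $(B_1,B_2)\mapsto2B_1+B_2$ with $\deg B_1=j$, so it is closed.

\subsection{Transversality}
\begin{thm}\label{sharp}
Let $Q$ be a connected component of $\Aab$ with its reduced structure, and let $f\in Q(k)$. If $\cM^{\sharp,Q}$ is not empty, it is equidimensional of dimension
\[
\dim Y+l(g-1)+\dim P+\dim V_f .
\]
If $m$ is its codimension in $\cH$, then $\Delta^*IC_\cH[-m]\simeq IC_{\cM^{\sharp,Q}}$.
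\end{thm}

We shall deduce this from the following statement, proved in Section \ref{s:globloc}.

\begin{prop}\label{smooth}
The morphism $\theta:\cM_N^{\sharp,Q}\to Y$ is smooth of relative dimension
\[
\dim G_N+l(g-1)+\dim P+\dim V_f .
\]
\end{prop}

\begin{lem}
Proposition \ref{smooth} implies Theorems \ref{sharp} and \ref{main}.
\end{lem}

\begin{proof}
The dimension formula follows because $Y$ is irreducible. Both $q$ and the restriction of $q\circ\Delta$ to $\cM^{\sharp,Q}$ are smooth morphisms to $[G_N\backslash Y]$. Smooth pullback, shifted by the relative dimension, preserves intersection complexes \cite[\S4.2]{BBD}. The two relative dimensions differ by $m$, which gives Theorem \ref{sharp}.

The $\cM^Q$ are closed substacks which partition the underlying space of $\cM$ into finitely many pieces, and nilpotents affect neither dimensions nor intersection complexes. If $B\neq0$ then $3d_{sing}>\deg B$, so \eqref{flat} gives $\cM^\flat\subset\cM^\sharp$. This proves the first assertion of Theorem \ref{main}.

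If $P$ is connected, there is at most one $Q$. If $n_i>2g-2$ for all $i$, every $V_f$ vanishes. In both cases $\cM^\sharp$ is equidimensional. By \eqref{flat}, if $\cM^\flat$ is not empty and we are in neither case, then $S_0=\emptyset$ and some $n_i$ equals $2g-2$.
\end{proof}

\rmqs
\begin{enumerate}
\item The same statements follow over a finite field. Indeed, $\Delta^*IC_\cH$ is a constant sheaf over the open orbit of $Y$, and being an intermediate extension can be checked over the algebraic closure.
\item One may prescribe only the $\Gamma$-orbit of each $\la_x$, as in \cite{FN} and \cite[\S2.2]{Bo}. This gives a finite union of our stacks $\cH$, whose intersection complex is the direct sum of theirs. By Proposition \ref{smooth}, the preimage of the open orbit is dense in each $\cM^\sharp$, so two of these share no irreducible component. The theorem then applies summand by summand.
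\end{enumerate}

\section{The pole lemma}\label{s:poles}

\subsection{Steinberg's Jacobian}
Write $\chi_i|_\bT=\sum_\mu m_i(\mu)e^\mu$ with integral multiplicities, and put $\varpi=\sum\omega_i$. We recall the proof of \cite[Lemma 8.2]{S}.

\begin{lem}\label{jac}
In $\mathbb{Z}[X^*(\bT)]$ we have
\[
J:=\det\Big(\sum_\mu m_i(\mu)\langle\mu,\check\alpha_j\rangle e^\mu\Big)_{i,j}
=e^\varpi\prod_{\alpha>0}(1-e^{-\alpha}).
\]
\end{lem}

\begin{proof}
An element $w$ of the Weyl group transforms the columns as it transforms the $\check\alpha_j$, so $wJ=\det(w)J$. The exponents occurring in $J$ are $\leq\varpi$, and the coefficient of $e^\varpi$ is $\det(\langle\omega_i,\check\alpha_j\rangle)=1$. The only strictly dominant weight $\leq\varpi$ is $\varpi$. Hence $J=\sum_w\det(w)e^{w\varpi}$, and Weyl's denominator formula concludes.
\end{proof}

\subsection{Cramer's rule}
Let $(E,\phi)\in\cM(k)$ be generically regular semisimple. Let $\cG=\Aut(E)$, an inner form of $G$ over $X$. Let $\kg$ and $\kg'$ be the Lie algebras of $\cG$ and $\cG_{der}$, which are vector bundles on $X$. Class functions on $G$ are also class functions on $\cG$. With $\eps^2=0$, we have
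\[
(1-\eps\xi)\,\phi\,(1+\eps\xi)=\phi\,(1+\eps\,\delta\xi),\qquad
\delta:=1-\Ad(\phi)^{-1}:\kg_F\to\kg'_F .
\]
Let $\ell_i$ be the linear form on $\kg'_{F'}$ given by the differential of $\chi_i$ at $\phi$:
\[
\ell_i(\xi)=\Tr\big(\rho_i(\phi)\,d\rho_i(\xi)\big).
\]
It vanishes on the image of $\delta$, because $\chi_i$ is a class function. By (a), it is a global section of $\kg'^*(D_i)$ on $X'$.

\begin{lem}\label{poles}
The $\ell_i$ form a basis of the space of linear forms on $\kg'_{F'}$ which vanish on the image of $\delta$. Let $x'\in X'$ lie above $x$, and let $p_i$ be the multiplicity of $x'$ in $D_i$. Then $d_x\geq0$, and if $s=\sum u_i\ell_i$ with $u_i\in F'$ is regular at $x'$, then
\[
v_{x'}(u_i)\geq p_i-\lfloor d_x/2\rfloor .
\]
\end{lem}

\begin{proof}
Trivialize $E$ on the formal disc at $x'$, with uniformizer $\pi$. Over a finite extension $F_1$ of $F_x$, the element $\phi$ lies in a Borel subgroup. Let $\co_1$ be the ring of integers of $F_1$, and $v$ the valuation extending $v_{x'}$. Since $\bG/\bB$ is proper, we can change the trivialization by an element of $\bG(\co_1)$ so that $\phi\in\bB(F_1)$. Let $\phi_T$ be its image in $\bT(F_1)$.

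Put $H_j=d\check\alpha_j(1)\in\kg'(\co_1)$ and consider the matrix
\[
M=\big(\pi^{p_i}\ell_i(H_j)\big)_{i,j}.
\]
Its entries lie in $\co_1$. In a suitably ordered weight basis $\rho_i(\phi)$ is triangular and $d\rho_i(H_j)$ is diagonal, so $\det M=\pi^{\sum p_i}J(\phi_T)$.

The weight $\nu=2\varpi-2\rho$ is a character of $\bG$, and Lemma \ref{jac} gives $J(\phi_T)^2=\pm\nu(\phi)\disc\phi$. We have $v(\nu(\phi))=\langle\nu,\la_{x'}\rangle$ by (b), and $2\sum p_i=\langle2\rho-\nu,\la_{x'}\rangle$. Therefore
\[
v(\det M)=d_x/2 .
\]
In particular $d_x\geq0$ and the $\ell_i$ are linearly independent. They form a basis because $\delta$ has a cokernel of dimension $r$: once $\phi$ is diagonalized, the image of $\delta$ is the sum of the root spaces.

Finally, the row vector $(s(H_j))_j=(\pi^{-p_i}u_i)_i\cdot M$ is integral. Cramer's rule gives $v(\pi^{-p_i}u_i)\geq-d_x/2$, and the left side is an integer.
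\end{proof}

Let $\Sigma$ be the space of sections $s\in H^0(X,\kg'^*\otimes\Omega)$ such that $s\circ\delta=0$, and let $f=\det\phi$.

\begin{prop}\label{dual}
If $(E,\phi)\in\cM^\sharp$, then taking the differential at $\phi$ is an isomorphism $V_f\to\Sigma$. In particular, $\Sigma=0$ if $n_i>2g-2$ for all $i$.
\end{prop}

\begin{proof}
The differential of \eqref{psi} is $\sum u_i\ell_i$. It lies in $\Sigma$, and it determines the $u_i$.

Conversely, let $s\in\Sigma$. By Lemma \ref{poles}, $s=\sum u_i\ell_i$ with
\[
u_i\in H^0\big(X',\Omega_{X'}(B'-D_i)\big),
\]
where $B'$ is the pullback of $B$. If $B\neq0$, this line bundle has degree $|\Gamma|(2g-2+\deg B-n_i)<0$, so $u_i=0$. In all cases, then, $\Psi=\sum u_i\chi_i$ has the form \eqref{psi}.

It remains to see that $\Psi$ is defined over $F$. An element $\sigma\in\Gamma$ permutes the $\chi_i$ up to multiplication by characters of $\bG$, and these are constant on $G_f$. So $\sigma\Psi=\sum u_i'\chi_i$ for some $u_i'\in\Omega_{F'}$. Its differential at $\phi$ is $\sigma s=s$, whence $u'_i=u_i$.
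\end{proof}

\section{The global-local morphism}\label{s:globloc}

We first prove that, for $f\in\Aab(k)$,
\begin{equation}\label{fixed}
\theta:\cM_N^{\sharp,f}\to Y\ \text{ is smooth of relative dimension }\ \dim G_N+l(g-1)+\dim V_f .
\end{equation}
For $G$ semisimple this is Proposition \ref{smooth}. We let the determinant vary in \S\ref{s:red}.

\subsection{Deformations}
Fix a $k$-point $(E,\phi,\tau)$ of $\cM_N^{\sharp,f}$ and keep the notation of Section \ref{s:poles}. Extend $\tau$ to a trivialization of $E$ over $\co$, which identifies $\cG$ with $G$ there.

Let $R$ be a local Artinian $k$-algebra with residue field $k$, and denote $-\otimes_kR$ by a subscript. Since $G$ is smooth, a deformation of $E$ over $R$ is constant on the affine curve $U$. It is also constant on $\Spec\co$, compatibly with the level structure. By gluing, a deformation of $(E,\phi,\tau)$ is thus given by a pair
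\[
(b,\gamma)\in\cG(L_R)\times\cG(A_R)\ \text{ lifting }(1,\phi),\qquad
\det\gamma=f,\quad b^{-1}\gamma b\in\tilde Y(R).
\]
The isomorphisms are the elements $(a,\kappa)\in\cG(A_R)\times K_N(R)$ lifting $(1,1)$. They act by $(b,\gamma)\mapsto(ab\kappa^{-1},a\gamma a^{-1})$. The morphism $\theta$ sends $(b,\gamma)$ to $b^{-1}\gamma b\,K$.

\subsection{Construction of the lifting}
Let $\eps\in R$ be a non-zero element killed by the maximal ideal, and put $\bar R=R/\eps R$. Let $(\bar b,\bar\gamma)$ be a deformation over $\bar R$, and let $y\in Y(R)$ lift its image. By the infinitesimal criterion \cite[17.14.2]{EGA}, applied on a smooth atlas, it suffices to lift $(\bar b,\bar\gamma)$ to a deformation over $R$ with image $y$.

Since $K$ is formally smooth, $y$ has a representative $h\in\tilde Y(R)$ which lifts $\bar b^{-1}\bar\gamma\bar b$. By (b), $f^{-1}\det h$ lies in $G^{ab}(\co_R)$, and it is trivial modulo $\eps$. Multiplying $h$ on the right by an element of $1+\eps\kg(\co)$, we may assume $\det h=f$.

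Choose any lift $b$ of $\bar b$, and any lift $\gamma$ of $\bar\gamma$ with $\det\gamma=f$. These exist because $\cG$ and $\det$ are smooth and $U$ is affine. Then
\[
b^{-1}\gamma b=h\,(1+\eps c),\qquad c\in\kg'(L),
\]
and we are done if we can arrange that $c=0$.

We are free to multiply $b$, $\gamma$ and $h$ on the right by $1+\eps\xi$, $1+\eps\eta$ and $1+\eps\zeta$, where $\xi\in\kg(L)$, $\eta\in\kg'(A)$ and $\zeta\in\kg'(\co)$. This replaces $c$ by
\begin{equation}\label{change}
c+\delta\xi+\eta-\zeta .
\end{equation}
By Serre duality, $\kg'(L)/(\kg'(A)+\kg'(\co))=H^1(X,\kg')$ is dual to $H^0(X,\kg'^*\otimes\Omega)$ under the pairing $\sum_{x\in S}\Res_x\langle s,c\rangle$. As $\delta\kg(L)$ is an $L$-module, its orthogonal is exactly $\Sigma$. So $c$ can be made zero if and only if
\begin{equation}\label{obs}
\sum_{x\in S}\Res_x\langle s,c\rangle=0\qquad\text{for all }s\in\Sigma .
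\end{equation}

If $n_i>2g-2$ for all $i$, then $\Sigma=0$ and there is nothing to check. In general, Proposition \ref{dual} says that $s$ is the differential of a class function $\Psi\in V_f$. Hence
\[
\eps\langle s,c\rangle=\Psi(b^{-1}\gamma b)-\Psi(h)=\Psi(\gamma)-\Psi(h).
\]
The form $\Psi(\gamma)$ lies in $H^0(U,\Omega)\otimes R$, so its residues along $S$ add up to zero. The form $\Psi(h)$ has no pole along $S$, by (a) and \eqref{psi}. This proves \eqref{obs}, and $\theta$ is smooth at our point.

\subsection{The relative dimension}
Take $R=k[\eps]$, $h=\phi$, $b=1+\eps\xi$ and $\gamma=\phi(1+\eps\eta)$ in the computation above. The infinitesimal automorphisms of our point and the tangent space to the fibre of $\theta$ are then the groups $H^0$ and $H^1$ of the complex
\[
\kg(A)\oplus\pi^n\kg(\co)\longrightarrow
\kg(L)\oplus\kg'(A)\oplus\kg'(\co)\longrightarrow\kg'(L),
\]
whose maps are $(a,\kappa)\mapsto(a-\kappa,-\delta a,-\delta\kappa)$ and $(\xi,\eta,\zeta)\mapsto\delta\xi+\eta-\zeta$, as in \eqref{change}. Here $\delta\kappa$ is integral because $K_N$ fixes $\phi K$. We have just seen that $H^2$ is dual to $\Sigma\simeq V_f$.

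This is the total \v Cech complex of $\delta:\kg(-N)\to\kg'$. The bundles $\kg$ and $\kg'$ have degree zero, since their determinants become trivial on $X'$. So the Euler characteristic of the complex is
\[
\chi(\kg(-N))-\chi(\kg')=-\dim G_N-l(g-1).
\]
The fibre is smooth, so its dimension is
\[
\dim H^1-\dim H^0=\dim G_N+l(g-1)+\dim V_f .
\]
This proves \eqref{fixed}.

\subsection{The reductive case}\label{s:red}
Let $Q$ and $f$ be as in Theorem \ref{sharp}, and let $C$ be the largest torus in $Z(\bG)^\Gamma$. The map $\det:C\to P^0_{red}$ is an isogeny, because it is an isomorphism on rational cocharacters. Hence the map $C\to Q$, $z\mapsto f\det z$, is finite and faithfully flat.

The torus $C$ acts on $\cM_N$ by $\phi\mapsto z\phi$, and this changes neither $\theta$ nor the discriminant. The base change along $C\to Q$ of
\[
(\theta,\det):\cM_N^{\sharp,Q}\to Y\times Q
\]
is therefore $\theta\times\mathrm{id}:\cM_N^{\sharp,f}\times C\to Y\times C$. By flat descent, $(\theta,\det)$ is smooth, with the relative dimension given in \eqref{fixed}. Since $Q$ is smooth of dimension $\dim P$, Proposition \ref{smooth} follows. \qed

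\section*{Appendix: The boundary case}

We show that the exception in Theorem \ref{main} cannot be removed. Assume $\mathrm{char}\,k\neq2$. Let $X$ be an elliptic curve with origin $t$, and let $X'\to X$ be a connected \'etale double cover with involution $\sigma$. Take $\bG=GL_2\times SL_2$, with $\sigma$ acting by $(g_1,g_2)\mapsto(g_1/\det g_1,\,g_2)$. Then $P=\mu_2$. The torsors under the first factor of $G$ are the rank two bundles on $X'$ with a non-degenerate skew-hermitian form.

Let $\la$ be trivial on the first factor and equal to $2\check\alpha\,[t]$ on the second, so that $n_1=0$ and $n_2=2$. We construct two points of $\cM^\flat$.

On the second factor, take the trivial torsor and $\left(\begin{smallmatrix}a&-1\\1&0\end{smallmatrix}\right)$, where $a$ is a general multiple of the Weierstrass function with a double pole at $t$. The discriminant is $4-a^2$, and its zeros are simple. On the first factor, take one of the following:
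\begin{itemize}
\item the trivial torsor with $\diag(c,c^{-1})$, where $c\in k^\times$ and $c^2\neq1$; then $f=1$;
\item the orthogonal sum $\mathcal L\oplus\mathcal L$ with $\diag(1,-1)$, where $\mathcal L$ is a skew-hermitian line bundle; then $f=-1$.
\end{itemize}
Such an $\mathcal L$ exists: since the norm map on Picard groups is onto, we can choose $\mathcal L$ whose norm is the line bundle of $\sigma$-anti-invariant functions.

In both cases $d_t=0$, $d_{sing}=0$ and $S_0=\emptyset$. The inequality defining $\cM^\flat$ reads $\deg\langle\omega,-w_0\la\rangle\geq0$, and it holds for all dominant $\omega$.

In \eqref{psi}, we have $u_2=0$, and $u_1$ is a multiple of the regular differential of $X$. Since $\sigma\chi_1=\chi_1/\det$, the function $u_1\chi_1$ on $G_f$ is defined over $F$ if and only if $fu_1=u_1$. So $\dim V_1=1$ and $\dim V_{-1}=0$. By Theorem \ref{sharp}, $\cM^\flat$ has dimension $5$ at the first point and $4$ at the second.

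\end{document}
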